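\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{pr}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathfrak{X}_{p,\xi}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Unique asymptotic models and universal asymptotic structure]{Unique $\ell_p$ asymptotic models and hereditarily universal asymptotic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $1\le p<\infty$ and every countable ordinal $\xi\ge1$, we construct a reflexive Banach space with a $1$-unconditional basis and a unique $\ell_p$ asymptotic model, in which every infinite dimensional subspace reproduces every normalized $1$-unconditional basic sequence, almost isometrically, along the branches of a weakly null tree of order $\omega^\xi$. The asymptotic structure of each subspace therefore consists of all finite normalized $1$-unconditional bases. This strengthens the theorem of Argyros, Georgiou, Manoussakis and Motakis that a space with a unique $\ell_p$ asymptotic model need not have an Asymptotic $\ell_p$ subspace. The case $p=1$ answers their question on $\ell_q$-trees and $c_0$-trees.
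\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study how much the asymptotic models of a Banach space can say about the asymptotic structure of its subspaces. In particular, we solve the following problem of Argyros, Georgiou, Manoussakis and Motakis \cite[Question 9.8]{AGMM}.

\begin{pr}\label{problem}
Given a countable ordinal $\xi$ and $1<q\le\infty$, is there a space with a basis that has $\ell_1$ as its only asymptotic model, although each of its block subspaces carries a block $\ell_q$-tree (a $c_0$-tree if $q=\infty$) of order at least $\omega^\xi$?
\end{pr}

The background is a question of Halbeisen and Odell \cite{HO}, who asked whether uniqueness of the asymptotic model forces an Asymptotic $\ell_p$ or Asymptotic $c_0$ subspace. For $c_0$ there is a strong positive result of Freeman, Odell, Sari and Zheng \cite{FOSZ}: a separable space not containing $\ell_1$, whose weakly null arrays generate only $c_0$ asymptotic models, is Asymptotic $c_0$. The analogous statement fails for $\ell_p$, by \cite{BLMS} when $1<p<\infty$ and by \cite{AGM} when $p=1$. The question itself was settled in \cite[Theorem 1.4]{AGMM}, which provides, for each $1\le p<\infty$, a reflexive space with an unconditional basis, a unique $\ell_p$ asymptotic model and no Asymptotic $\ell_p$ subspace.

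That theorem does not identify the structures which take the place of $\ell_p$, and three earlier results bear on this point. First, \cite{AGM} contains a space with a unique $\ell_1$ asymptotic model and with $c_0$-trees of order $\omega^\xi$ in the span of every \emph{subsequence of the basis}. Second, for $1<p<\infty$, hereditarily indecomposable spaces with a unique $\ell_p$ asymptotic model and $\ell_1$-trees of order $\omega^\xi$ in every subspace are announced in \cite[Theorem 1.5]{AGMM}. Third, Argyros and Motakis \cite{AM} constructed a space with a uniformly unique $\ell_1$ \emph{spreading} model, in which every finite $1$-unconditional basis belongs to the asymptotic structure of every subspace. Universality of this kind goes back to Odell and Schlumprecht \cite{OS}. However, no subspace of the space in \cite{AM} has a unique asymptotic model.

We show that this universality, even in transfinite form, is compatible with a unique $\ell_p$ asymptotic model for every finite $p$. The terminology is recalled in Section \ref{sec:as}.

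\begin{thm}\label{main}
Let $1\le p<\infty$ and $1\le\xi<\omega_1$. There is a reflexive Banach space $\X$ with a normalized $1$-unconditional basis and the following properties.
\begin{itemize}
\item[(i)] Every asymptotic model $(v_k)_k$ generated by normalized weakly null sequences, or by normalized block sequences, of $\X$ satisfies
\[
2^{-13}\|c\|_p\le\Big\|\sum_kc_kv_k\Big\|\le12\|c\|_p,\qquad c\in c_{00}.
\]
\item[(ii)] Let $Y$ be a closed infinite dimensional subspace of $\X$, let $(u_k)_k$ be a normalized $1$-unconditional basic sequence in any Banach space, and let $\e>0$. Then $Y$ contains a weakly null $(u_k)$-tree of order $\omega^\xi$ with constant $1+\e$. If $Y$ is a block subspace, this can be taken to be a block tree.
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
For every closed infinite dimensional subspace $Y$ of $\X$ and every $n$, the asymptotic structure $\{Y\}_n$ is exactly the class of normalized $1$-unconditional bases of length $n$.
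\end{cor}

In particular, $\X$ has no Asymptotic $\ell_p$ subspace, so Theorem \ref{main} contains \cite[Theorem 1.4]{AGMM}. The space $\mathfrak X_{1,\xi}$ solves Problem \ref{problem} for all $q$ at once. No $p$-convexity is required of $(u_k)_k$. Thus for $p>1$ every subspace contains both $c_0$-trees and $\ell_1$-trees, and we obtain the announced result quoted above with an unconditional basis in place of hereditary indecomposability.

The theorem is optimal in three respects. It has no analogue for $p=\infty$, by \cite{FOSZ}. No separable reflexive space satisfies (ii) for all $\xi$, since it would contain $c_0$ by Bourgain's index argument \cite{B}. Finally, the asymptotic structure in Corollary \ref{cor} is the largest that a space with a $1$-unconditional basis can have.

The construction uses mixed Tsirelson operations \cite{AD} and a coding of Maurey--Rosenthal type \cite{MR}. From \cite{AGM,AGMM} we take the idea of placing the weights on a well-founded tree, and of using measures on that tree to prune norming functionals one level at a time. Sums over incomparable segments appear in \cite{AGM}, and related James tree norms underlie the attractors method \cite{AAT,AMP}. Our main new ingredient is a quantitative constraint, called thinness, which replaces the asymptotically weakly incomparable constraints of \cite{AGMM}. It comes with a diagonal argument that leaves only one functional uncontrolled at each level.

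Sections \ref{sec:prel} and \ref{sec:as} fix the terminology, and Section \ref{sec:meas} contains two lemmas on trees. The space is defined in Section \ref{sec:def} and the argument is outlined in Section \ref{sec:out}. Part (i) of the theorem is proved in Section \ref{sec:models}. Exact vectors are constructed in Section \ref{sec:exact}, and the proof is completed in Section \ref{sec:trees}.

\section{Preliminaries}\label{sec:prel}

Scalars are real, and $\|c\|_p$ is the $\ell_p$-norm of a scalar family $c$. For subsets of $\N$, the notation $E<F$ means that every element of $E$ is smaller than every element of $F$. Expressions such as $j\le E$ and $E<j$ are read in the same way. A block sequence consists of non-zero vectors of $c_{00}$ with successive supports. The parameters $p$ and $\xi$ are fixed throughout.

\subsection{Schreier families}
Let $\Sc_0$ consist of the singletons and the empty set. The family $\Sc_{\alpha+1}$ consists of $\emptyset$ and the unions $E_1\cup\dots\cup E_k$ with $E_i\in\Sc_\alpha$ and $k\le E_1<\dots<E_k$. For a countable limit ordinal $\alpha$, fix non-zero ordinals $\alpha_k\uparrow\alpha$ and put $\Sc_\alpha=\bigcup_k\{E\in\Sc_{\alpha_k}:k\le E\}$.

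These families \cite{AA} are compact in $\{0,1\}^\N$, hereditary, and spreading, that is, stable under moving elements to the right. We have $\Sc_n\subset\Sc_{n+1}$ and $\Sc_1\subset\Sc_\xi$. Under end-extension, the non-empty members of $\Sc_\xi$ form a tree of order $\omega^\xi$.

Non-empty sets $E_1<\dots<E_k$ are \emph{$\Sc_n$-admissible} if $\{\min E_i:i\le k\}\in\Sc_n$. We apply the same word to objects whose supports are $\Sc_n$-admissible. For finite $n$ and $m$,
\begin{equation}\label{conv}
\text{an $\Sc_n$-admissible union of members of $\Sc_m$ belongs to $\Sc_{n+m}$.}
\end{equation}

\subsection{Special combinations}
We use the following result from \cite{AMT}; see also \cite[Chapter 2, Proposition 2.3]{AT}. If $L\subset\N$ is infinite, $n\in\N$ and $\delta>0$, then some probability measure, supported on a subset of $L$ belonging to $\Sc_n$, gives mass less than $\delta$ to every member of $\Sc_{n-1}$.

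\begin{dfn}
An \emph{$(n,\e)$-combination} of a block sequence $(x_i)_i$ is a vector $\sum_{i\in F}c_ix_i$ such that $(x_i)_{i\in F}$ is $\Sc_n$-admissible, $c_i>0$, $\|c\|_p=1$, and $\|c|_G\|_p\le\e$ whenever $G\subset F$ and $\{\max\supp x_i:i\in G\}\in\Sc_{n-1}$.
\end{dfn}

Every infinite block sequence has $(n,\e)$-combinations. Indeed, apply the quoted result to $L=\{\min\supp x_i:i\in\N\}$ and $\delta=\e^p/2$, and let $c_i^p$ be the mass of $\min\supp x_i$. If $G\ne\emptyset$ is as in the definition, then $\{\min\supp x_i:i\in G,\ i\ne\min G\}\in\Sc_{n-1}$ by spreading. Hence $\sum_{i\in G}c_i^p<2\delta$.

\section{Asymptotic structures}\label{sec:as}

\begin{dfn}[\cite{HO}]
Normalized sequences $(x^k_i)_i$, $k\in\N$, generate the \emph{asymptotic model} $(v_k)_k$ if, for all $n$ and all scalars $c_1,\dots,c_n$,
\[
\Big\|\sum_{k=1}^nc_kx^k_{i_k}\Big\|\longrightarrow\Big\|\sum_{k=1}^nc_kv_k\Big\|\qquad\text{as }i_1\to\infty,\quad i_1<\dots<i_n.
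\]
\end{dfn}

For weakly null or block sequences, uniqueness of the asymptotic model is equivalent to uniform uniqueness of the joint spreading model \cite[Proposition 3.12]{AM}. The latter is the formulation used in \cite[Theorem 1.4]{AGMM}.

\begin{dfn}[\cite{MMT}]
Consider a game of $n$ rounds in a Banach space $Y$. In each round one player names a closed finite codimensional subspace, and the other chooses a unit vector in it. A normalized basis $(u_k)_{k=1}^n$ belongs to the \emph{asymptotic structure} $\{Y\}_n$ if, for every $\e>0$, the second player can force the chosen vectors to be $(1+\e)$-equivalent to it. The space is \emph{Asymptotic $\ell_p$} if the members of $\{Y\}_n$ are equivalent to the unit vector basis of $\ell_p^n$ with a constant independent of $n$.
\end{dfn}

Write $A|k$ for the set of the first $k$ elements of $A$.

\begin{dfn}
A family of unit vectors $(y_A)_{\emptyset\ne A\in\Sc_\xi}$ is a \emph{$(u_k)$-tree of order $\omega^\xi$ with constant $C$} if, for every $A$ and all scalars,
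\[
C^{-1}\Big\|\sum_{k\le\#A}c_ku_k\Big\|\le\Big\|\sum_{k\le\#A}c_ky_{A|k}\Big\|\le C\Big\|\sum_{k\le\#A}c_ku_k\Big\|.
\]
It is \emph{weakly null} if $y_{A\cup\{l\}}\to0$ weakly as $l\to\infty$, for every $A\in\Sc_\xi$ with a proper end-extension in $\Sc_\xi$. It is a \emph{block tree} if each branch $(y_{A|k})_{k\le\#A}$ is a block sequence.
\end{dfn}

\section{Measures on well-founded trees}\label{sec:meas}

Let $\preceq$ be a partial order on $\N$ with no infinite chain, such that $s\prec t$ implies $s<t$ and each set $[t]=\{s:s\preceq t\}$ is a chain. There may be many minimal nodes. The \emph{cone} of $t$ is $V_t=\{s:t\preceq s\}$. Two sets are \emph{incomparable} if no element of one is comparable with an element of the other. For $\beta:\N\to[0,\infty)$ we write $\beta(H)=\sum_{t\in H}\beta(t)$.

\begin{lem}\label{tail}
Suppose that the numbers $\beta(H)$, for $H$ an antichain, are bounded. Then for every $\eta>0$ there is $z\in\N$ such that $\beta(H)<\eta$ for every antichain $H\subset(z,\infty)$.
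\end{lem}

\begin{proof}
Call $V\subset\N$ good if the conclusion holds, for every $\eta$, for the antichains contained in $V$. Finite sets and finite unions of good sets are good. Let $\bar\beta(t)$ be the supremum of $\beta(H)$ over the antichains $H\subset V_t$.

If $R$ is an antichain, its cones are pairwise incomparable, so $\sum_{t\in R}\bar\beta(t)<\infty$. After finitely many of these cones are removed, the others contribute less than $\eta/2$ in total. Hence $\bigcup_{t\in R}V_t$ is good whenever every $V_t$, $t\in R$, is good.

It follows that a node whose cone is not good has an immediate successor whose cone is not good. Since there is no infinite chain, all cones are good. So is $\N$, the union of the cones of the minimal nodes.
\end{proof}

The next lemma is a version of \cite[Proposition 3.1]{AGM} in which the supports need not be disjoint.

\begin{lem}\label{measure}
Let $(\nu_i)_i$ be a bounded sequence of finitely supported positive measures on $\N$, and let $\eta>0$. There are an infinite set $L$, a number $z\in\N$ and pairwise incomparable finite sets $G_i$, $i\in L$, such that
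\[
\nu_i\big(\N\setminus([1,z]\cup G_i)\big)<\eta,\qquad i\in L.
\]
\end{lem}

\begin{proof}
Pass to a subsequence along which $\beta(t)=\lim_i\nu_i(V_t)$ exists for every $t$. The cones of an antichain are disjoint, so Lemma \ref{tail} applies and gives $z$. Let $R$ be the antichain of $\preceq$-minimal elements of $(z,\infty)$. Its cones partition $(z,\infty)$.

Suppose that finitely many indices and sets $G_i$ have been chosen. Let $U$ be the union of the finitely many cones $V_t$, $t\in R$, which meet one of these sets. Then $\lim_i\nu_i(U)<\eta$. Choose the next index $i$ with $\nu_i(U)<\eta$, and put $G_i=\supp\nu_i\setminus([1,z]\cup U)$.
\end{proof}

\section{Definition of the space $\X$}\label{sec:def}

Put $r=2p$ and let $r'$ be its conjugate exponent. Define
\[
m_1=2^{12},\quad m_{j+1}=m_j^3,\qquad n_0=0,\quad n_j=m_jn_{j-1}+1.
\]
Then $n_1=1$, $n_j\ge m_j$ for $j\ge2$, and
\begin{equation}\label{sigma}
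\sum_{h\ge j}\frac1{m_h}\le\frac2{m_j},\qquad\sigma:=\sum_{h\ge1}\frac1{m_h}\le2^{-11}.
\end{equation}

\subsection{The coding tree}
Call a norm on $\R^n$ \emph{rational} if the unit vectors have norm one and it has the form $|c|=\max_{g\in G}\sum_kg_k|c_k|$ for a finite set $G\subset(\mathbb Q\cap[0,1])^n$. Consider all triples
\[
(A,\iota,|\cdot|),\qquad\emptyset\ne A\in\Sc_\xi,\quad\iota\in\N^{\#A},\quad|\cdot|\text{ a rational norm on }\R^{\#A}.
\]
The predecessors of a triple are obtained by restricting all three entries to their first $k$ coordinates, $1\le k<\#A$. This ordered set is countable, and it has no infinite chain because $\Sc_\xi$ is compact. Enumerate it so that every triple comes after its predecessors. We thereby identify it with a tree $(\N,\preceq)$ as in Section \ref{sec:meas}.

If $[t]=\{j_1\prec\dots\prec j_n\}$, we regard the norm in the triple $t$ as a norm $|\cdot|_t$ on $\R^{[t]}$. Its dual norm is $|\cdot|_t^*$. For a function $b$ on $\N$, the symbol $|b|_t^*$ denotes the norm of its restriction to $[t]$. These norms are $1$-unconditional and normalized on the unit vectors, and
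\begin{equation}\label{consistent}
|b|_s^*=|b1_{[s]}|_t^*\qquad\text{if }s\preceq t.
\end{equation}
The \emph{windows} of $t$ are the pairwise disjoint intervals
\[
I_t(j_k)=[j_k,j_{k+1})\quad(k<n),\qquad I_t(j_n)=[j_n,\infty).
\]

\subsection{Formulas and their profiles}
We norm the space by seminorms, each of which comes with a record of its construction.

\begin{dfn}
\emph{Formulas} are defined recursively. For $s\in\N$, the \emph{atom} at $s$ is a formula with support $\{s\}$ and value $|x(s)|$ at $x\in c_{00}$. Suppose that $J\subset\N$ is finite and non-empty and that, for each $j\in J$, we have $b_j>0$ and a finite non-empty family $\Pc_j$ of formulas with successive supports. Then the formal expression
\begin{equation}\label{formula}
N=\sum_{j\in J}b_jM_j,\qquad M_j=\frac1{m_j}\Big(\sum_{P\in\Pc_j}P^p\Big)^{1/p},
\end{equation}
is a formula, with the evident value $N(x)$. We put $\supp M_j=\bigcup_{P\in\Pc_j}\supp P$ and $\supp N=\bigcup_{j\in J}\supp M_j$, and we set $b_j=0$ for $j\notin J$.
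\end{dfn}

The supports of different $M_j$ may overlap. Each formula defines a seminorm which is monotone in the absolute values of the coordinates.

A \emph{leaf} of $N$ is an occurrence of an atom in it. Each leaf $a$ has a finite \emph{word} $(w_0(a),w_1(a),\dots)$. The word is empty if $N$ is an atom. A leaf of $P\in\Pc_j$ has as its word in $N$ the index $j$, followed by its word in $P$. The \emph{height} of $N$ is the greatest length of a word.

\begin{dfn}
For $t\in\N$ and $d\ge0$, the \emph{profile} $\pi_t^d(N)\in[0,\infty)^{[t]}$ is zero if $N$ is an atom. For $N$ as in \eqref{formula}, put
\[
\pi_t^0(N)(j)=\begin{cases}b_j&\text{if $j\in J$ and $\supp M_j\cap I_t(j)\ne\emptyset$,}\\0&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{profile}
\pi_t^{d+1}(N)=\sum_{h\in J}\frac{b_h}{m_h}\bigvee_{P\in\Pc_h}\pi_t^d(P),
\end{equation}
where $\bigvee$ is the coordinatewise maximum. A finite family $\Pc$ of formulas is \emph{thin} if
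\[
\Big|\bigvee_{P\in\Pc}\pi_t^d(P)\Big|_t^*\le3\cdot2^{-d}\qquad\text{for all }t\in\N\text{ and }d\ge0.
\]
\end{dfn}

By induction on $d$,
\begin{equation}\label{witness}
\pi_t^d(N)(j)\ne0\ \Longrightarrow\ \text{$N$ has a leaf $a$ located in $I_t(j)$ with $w_d(a)=j$.}
\end{equation}

\subsection{The norming set}

\begin{dfn}
Let $W$ be the smallest set of formulas which contains the atoms, and which contains the formula \eqref{formula} whenever the following hold.
\begin{itemize}
\item[(W1)] For each $j\in J$, the family $\Pc_j$ is a thin $\Sc_{n_j}$-admissible subset of $W$, and $j\le\supp M_j$.
\item[(W2)] If $j,j'\in J$ and $j\prec j'$, then $\supp M_j<j'$.
\item[(W3)] The set $J$ is the union of pairwise incomparable non-empty chains $J_1,\dots,J_\kappa$, and the numbers $\lambda_l=|b|^*_{\max J_l}$ satisfy
\[
\text{either}\quad\kappa=1\text{ and }\lambda_1\le1,\qquad\text{or}\quad\|\lambda\|_{r'}\le1/2.
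\]
\end{itemize}
The space $\X$ is the completion of $c_{00}$ under $\|x\|=\sup_{N\in W}N(x)$.
\end{dfn}

In both cases of (W3) we have $\|\lambda\|_{r'}\le1$, and $b_j\le\lambda_l\le1$ for $j\in J_l$. A chain $[t]$ meets at most one $J_l$, so \eqref{consistent} gives
\begin{equation}\label{top}
|b|_t^*\le\max_l\lambda_l\le1,\qquad t\in\N.
\end{equation}
The members of each $\Pc_j$ are disjointly supported and $\sigma<1$. Hence induction gives $N(e_s)\le1$ for $N\in W$. The unit vectors are therefore a normalized $1$-unconditional basis of $\X$.

A member of $W$ with $\kappa=1$ is a \emph{chain formula}. One with $J=\{j\}$ and $b_j=1$ is a \emph{$j$-component}. Every $M_j$ appearing in a member of $W$ is a $j$-component. We define
\begin{align*}
\|x\|_{(j)}&=\sup\{M(x):M\text{ a $j$-component}\},\\
\phi_t(x)&=\sup\{N(x):N\text{ a chain formula with }J\subset V_t\}.
\end{align*}
Thus $\|x\|_{(j)}\le\phi_j(x)\le\|x\|$.

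\begin{lem}\label{basic}
\begin{itemize}
\item[(i)] For every antichain $H$ and $x\in c_{00}$, we have $\|(\phi_t(x))_{t\in H}\|_r\le2\|x\|$.
\item[(ii)] For $N\in W$, $t\in\N$ and $d\ge0$, we have $|\pi_t^d(N)|_t^*\le2^{-d}$. If $N$ is as in \eqref{formula}, then also
\[
\sum_{d\ge1}|\pi_t^d(N)|_t^*\le6\sum_{j\in J}\frac1{m_j}.
\]
\end{itemize}
\end{lem}

\begin{proof}
For (i), we may assume that $H$ is finite and non-empty. Choose chain formulas $N_t$ with index sets in $V_t$, $t\in H$, and positive numbers $\gamma_t$ with $\|\gamma\|_{r'}\le1/2$. Then $\sum_t\gamma_tN_t$ satisfies (W1)--(W3), so its value at $x$ is at most $\|x\|$. Take the supremum over all choices.

For (ii), the case $d=0$ follows from \eqref{top}. By \eqref{profile} and thinness,
\[
|\pi_t^{d+1}(N)|_t^*\le3\cdot2^{-d}\sum_{j\in J}m_j^{-1}.
\]
This gives both assertions, since $\sigma\le1/6$.
\end{proof}

Given a set $\Lambda$ of leaves of $N$, the \emph{pruning} $N|\Lambda$ is obtained by erasing all other leaves, together with every subformula and every term $b_jM_j$ left without leaves. If $\Lambda=\emptyset$, we obtain the empty formula, whose values and profiles are zero. We allow it in estimates, but never as a member of a family $\Pc_j$. The next lemma plays the role of \cite[Lemma 7.3]{AGMM}.

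\begin{lem}\label{prune}
Let $N\in W$.
\begin{itemize}
\item[(i)] Every non-empty pruning $N'$ of $N$ belongs to $W$, and $\pi_t^d(N')\le\pi_t^d(N)$ for all $t,d$.
\item[(ii)] For each $x\in c_{00}$ there is a positive measure $\mu$ on the leaves of $N$, of total mass $N(x)$, such that $(N|\Lambda)(x)\ge\mu(\Lambda)$ for every $\Lambda$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on the height, the case of atoms being clear.

For (i), supports and index sets shrink under pruning. The inequality for profiles follows from this and \eqref{profile}. By the inductive hypothesis, the pruned families are thin subsets of $W$. They remain admissible because $\Sc_{n_j}$ is hereditary and spreading. The conditions on supports persist, and the numbers $\lambda_l$ do not increase, by \eqref{consistent}.

For (ii), choose for each $j$ non-negative numbers $(\gamma_{j,P})_{P\in\Pc_j}$ in the unit ball of the dual of $\ell_p$, with $\sum_P\gamma_{j,P}P(x)=(\sum_PP(x)^p)^{1/p}$. On the leaves belonging to $P\in\Pc_j$, let $\mu$ be $b_jm_j^{-1}\gamma_{j,P}$ times the measure already obtained for $P$. H\"older's inequality gives the conclusion.
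\end{proof}

In particular, erasing the leaves outside $\supp x$ shows that $\|x\|$ and $\|x\|_{(j)}$ can be computed with formulas supported in $\supp x$.

\section{Outline of proof}\label{sec:out}

The number $\pi_t^d(N)(j)$ measures the coefficient with which $N$ uses the weight $m_j$, at depth $d$, inside the window $I_t(j)$. In every block subspace we shall find $j$-exact vectors, on which the value of any $N\in W$ is controlled by these numbers. Place one such vector in each window of $t$. Chain formulas then give the lower estimate $|\cdot|_t$. Lemma \ref{basic}(ii) gives the matching upper estimate, because its bounds are summable in $d$. Since the coding tree carries all rational norms, this produces the required trees.

We must also show that thinness leaves enough formulas for lower $\ell_p$ estimates. In \cite{AGMM}, the first $d$ functionals of a sequence are unconstrained at depth $d$, which leads to bounds of factorial growth. Here each formula is pruned at all depths reached by the \emph{preceding} formulas. At a given depth, only the first formula to reach that depth is uncontrolled. This is the reason for the constant $3$ in the definition of thinness.

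Finally, chain formulas could destroy the upper $\ell_p$ estimates, since $|\cdot|_t$ may be an $\ell_1$-norm. The second alternative in (W3) prevents this. Together with Lemma \ref{tail}, it yields subsequences on which the effect of passing from one weight to the next is bounded by an $\ell_{2p}$-norm.

\section{Asymptotic models of $\X$}\label{sec:models}

A \emph{block array} is a sequence $(X_i)_i$ of non-empty finite sets of non-zero vectors of $c_{00}$, all of norm at most one, such that $\sup_i\#X_i<\infty$ and the sets $\supp X_i=\bigcup_{x\in X_i}\supp x$ are successive. A \emph{selection} is a sequence $(x_i)_i$ with $x_i\in X_i$.

\subsection{Lower estimates}

\begin{prop}\label{lower}
Every block array of unit vectors has a subsequence all of whose selections satisfy
\begin{equation}\label{L}
\Big\|\sum_{i\in F}c_ix_i\Big\|_{(j)}\ge\frac1{2m_j}\|(c_i)_{i\in F}\|_p
\end{equation}
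whenever $j\in\N$ and $(x_i)_{i\in F}$ is $\Sc_{n_j}$-admissible and supported in $[j,\infty)$.
\end{prop}

\begin{proof}
For $x\in\bigcup_iX_i$, choose $Q_x\in W$ with $\supp Q_x\subset\supp x$ and $Q_x(x)>3/4$. Let $\mu_x$ be the measure from Lemma \ref{prune}(ii). For $d\ge0$, define measures on $\N$ by
\[
\nu_i^d(\{j\})=\sum_{x\in X_i}\mu_x\{a:w_d(a)\text{ is defined and equals }j\}.
\]
Their masses are at most $\sup_i\#X_i$. Repeated use of Lemma \ref{measure} gives infinite sets $L_0\supset L_1\supset\cdots$, integers $\zeta_d$, and for each $d$ pairwise incomparable sets $G_i^d$, $i\in L_d$, such that
\[
\nu_i^d\big(\N\setminus([1,\zeta_d]\cup G_i^d)\big)<2^{-d-3},\qquad i\in L_d.
\]

Choose $i_1<i_2<\cdots$ recursively. Let $h_k$ be the greatest height of $Q_x$ for $x\in X_{i_1}\cup\dots\cup X_{i_{k-1}}$, with $h_1=0$. We require that
\begin{equation}\label{diagchoice}
i_k\in L_d\quad\text{and}\quad\zeta_d<\supp X_{i_k}\qquad\text{for all }d<h_k.
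\end{equation}
For $x\in X_{i_k}$, erase from $Q_x$ each leaf $a$ such that, for some $d<h_k$, the entry $w_d(a)$ is defined and lies outside $[1,\zeta_d]\cup G_{i_k}^d$. The erased leaves have $\mu_x$-measure at most $\sum_d2^{-d-3}=1/4$. The resulting formula $N_x$ therefore belongs to $W$ and satisfies $N_x(x)\ge1/2$.

We claim that $\{N_{x_k}:k\in F\}$ is thin for every finite non-empty $F$ and every choice of $x_k\in X_{i_k}$. Fix $t$ and $d$, and put $v_k=\pi_t^d(N_{x_k})$. By Lemma \ref{basic}, $|v_k|_t^*\le2^{-d}$. In particular, all coordinates of $v_k$ are at most $2^{-d}$.

We may assume that there is a least $k_0\in F$ with $v_{k_0}\ne0$. By \eqref{witness}, the height of $Q_{x_{k_0}}$ exceeds $d$. Hence $d<h_k$ for all $k>k_0$. If $k>k_0$ and $v_k(j)\ne0$, then \eqref{witness} leaves two possibilities.
\begin{itemize}
\item[(a)] We have $j\in G_{i_k}^d$. The chain $[t]$ meets at most one of these sets, so this happens for at most one index $k=k_1$.
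\item[(b)] We have $j\le\zeta_d$, and $I_t(j)$ meets $\supp x_k$. By \eqref{diagchoice}, the interval $I_t(j)$ then contains $\zeta_d$. The windows are disjoint, so this happens for at most one node $j=j_0$.
\end{itemize}
Omitting the terms that do not occur, we obtain
\[
\bigvee_{k\in F}v_k\le v_{k_0}+v_{k_1}+2^{-d}1_{\{j_0\}}.
\]
The right side has $|\cdot|_t^*$-norm at most $3\cdot2^{-d}$, which proves the claim.

For $F$ and $j$ as in the statement, $m_j^{-1}(\sum_{k\in F}N_{x_k}^p)^{1/p}$ is now a $j$-component. Evaluating it gives \eqref{L}.
\end{proof}

\subsection{Upper estimates}
Put $\eta_0=\eta_1=2$ and $\eta_k=2^{1-k}$ for $k\ge2$. Then $\sum_{k\ge0}\eta_k=5$ and $\sum_{k\ge1}\eta_k=3$.

\begin{dfn}
A block sequence $(x_i)_i$ in the unit ball is \emph{separated} by integers $0=z_0<z_1<\cdots$ if $\supp x_i\subset B_i:=(z_{i-1},z_i]$ for all $i$, and
\begin{equation}\label{sep}
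\|(\phi_t(x_i))_{t\in H}\|_r\le\eta_k\qquad\text{for $1\le k<i$ and every antichain }H\subset B_k.
\end{equation}
\end{dfn}

\begin{lem}\label{sepexist}
Every block array has a subsequence $(X_{i_n})_n$ all of whose selections are separated by $z_n=\max\supp X_{i_n}$.
\end{lem}

\begin{proof}
For $k=1$, condition \eqref{sep} is Lemma \ref{basic}(i). Pass to a subsequence along which $\beta(t)=\lim_i\sum_{x\in X_i}\phi_t(x)^r$ exists for all $t$. By Lemma \ref{basic}(i), $\beta(H)\le2^r\sup_i\#X_i$ for every antichain $H$. For $k\ge2$, Lemma \ref{tail} gives $\zeta_k$ such that $\beta(H)<\eta_k^r$ for all antichains $H\subset(\zeta_k,\infty)$.

Choose $i_n$ recursively so that $z_n\ge\zeta_{n+1}$ and
\[
\sum_{t\in H}\sum_{x\in X_{i_n}}\phi_t(x)^r<\eta_k^r\qquad\text{for $2\le k<n$ and every antichain }H\subset B_k.
\]
These are finitely many conditions and $B_k\subset(\zeta_k,\infty)$, so every sufficiently large $i_n$ will do.
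\end{proof}

\begin{lem}\label{diagonal}
Let $(x_i)_i$ be separated, let $c\in c_{00}$, and let $N\in W$ be as in \eqref{formula}. Then
\[
N\Big(\sum_ic_ix_i\Big)\le5\|c\|_r+\sum_{j\in J}b_jM_j\Big(\sum_{i:\,j\le z_{i-1}}c_ix_i\Big).
\]
\end{lem}

\begin{proof}
If $j\in B_i$, then $M_j$ vanishes on $x_1,\dots,x_{i-1}$, since $j\le\supp M_j$. It is therefore enough to prove that
\[
S:=\sum_i|c_i|\sum_{j\in J\cap B_i}b_jM_j(x_i)\le5\|c\|_r.
\]
For $0\le k<i$, let $R_{k,i}$ be the set of those $l$ such that $J_l$ meets $B_i$ and $k$ is the largest index below $i$ for which $J_l$ meets $B_k$. Here $k=0$ means that there is no such index. For $l\in R_{k,i}$, put $t_l=\max(J_l\cap B_k)$ if $k\ge1$, and $t_l=\min J_l$ if $k=0$.

The formula $\lambda_l^{-1}\sum_{j\in J_l\cap B_i}b_jM_j$ is a chain formula with index set in $V_{t_l}$. The nodes $t_l$, $l\in R_{k,i}$, are distinct and form an antichain. Using \eqref{sep} if $k\ge1$ and Lemma \ref{basic}(i) if $k=0$, we get
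\[
\sum_{l\in R_{k,i}}\sum_{j\in J_l\cap B_i}b_jM_j(x_i)\le\sum_{l\in R_{k,i}}\lambda_l\phi_{t_l}(x_i)\le\eta_k\|\lambda|_{R_{k,i}}\|_{r'}.
\]
For fixed $k$, the sets $R_{k,i}$, $i>k$, are disjoint. H\"older's inequality now gives
\[
S\le\sum_{k\ge0}\eta_k\sum_{i>k}|c_i|\,\|\lambda|_{R_{k,i}}\|_{r'}\le5\|c\|_r.\qedhere
\]
\end{proof}

We also need a standard decomposition for mixed Tsirelson norms; compare \cite[Proposition 2.9]{DM}. When a block sequence and coefficients are given, write $x_D=\sum_{i\in D}c_ix_i$.

\begin{lem}\label{split}
Let $M$ be an $h$-component with family $\Pc$, let $(x_i)_i$ be a block sequence, and let $D\subset\N$ be finite. For $P\in\Pc$, let $D_P$ be the set of $i\in D$ such that $\supp x_i$ meets the support of $P$ and of no other member of $\Pc$. Let $D^*$ be the set of $i\in D$ such that $\supp x_i$ meets the supports of at least two members. Then
\begin{equation}\label{spliteq}
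M(x_D)\le\frac1{m_h}\Big(\sum_{P\in\Pc}P(x_{D_P})^p\Big)^{1/p}+2\Big(\sum_{i\in D^*}|c_i|^pM(x_i)^p\Big)^{1/p}.
\end{equation}
Moreover, $\{\max\supp x_i:i\in D^*\}\in\Sc_{n_h}$, and the non-empty sets $\{\max\supp x_i:i\in D_P\}$, $P\in\Pc$, are $\Sc_{n_h}$-admissible.
\end{lem}

\begin{proof}
The first term in \eqref{spliteq} equals $M(x_{D\setminus D^*})$. The support of each $P$ meets $\supp x_i$ for at most two $i\in D^*$. Hence $P(x_{D^*})^p\le2^p\sum_{i\in D^*}|c_i|^pP(x_i)^p$. Summing over $P$ bounds $M(x_{D^*})$ by the second term.

Assign to $i\in D^*$ the last $P$ whose support meets $\supp x_i$. This assignment is strictly increasing, and $\min\supp P\le\max\supp x_i$. The same inequality holds for $i\in D_P$, and the non-empty sets $D_P$ are successive. The last two assertions follow because $\Sc_{n_h}$ is hereditary and spreading.
\end{proof}

\begin{prop}\label{upper}
If $(x_i)_i$ is separated, then $\|\sum_ic_ix_i\|\le12\|c\|_p$ for all $c\in c_{00}$.
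\end{prop}

\begin{proof}
We prove that $N(\sum_ic_ix_i)\le12\|c\|_p$ for all $c$, by induction on the height of $N\in W$. This is clear for atoms. For $N$ as in \eqref{formula}, Lemmas \ref{diagonal} and \ref{split} and the inductive hypothesis give
\[
N\Big(\sum_ic_ix_i\Big)\le(5+12\sigma)\|c\|_p+2\sum_{k\ge1}\sum_{j\in J\cap B_k}b_j\Big(\sum_{i>k}|c_i|^pM_j(x_i)^p\Big)^{1/p}.
\]
For a given $k$, only the set $H_k=\{j\in J\cap B_k:\max\supp M_j>z_k\}$ contributes. By (W2) it is an antichain. It thus contains at most one point of each $J_l$, and so $\|b|_{H_k}\|_{r'}\le1$. Since $r=2p$, H\"older's inequality, the triangle inequality in $\ell_2(H_k)$ and \eqref{sep} yield
\begin{align*}
\sum_{j\in H_k}b_j\Big(\sum_{i>k}|c_i|^pM_j(x_i)^p\Big)^{1/p}
&\le\Big\|\Big(\sum_{i>k}|c_i|^p\phi_j(x_i)^p\Big)_{j\in H_k}\Big\|_2^{1/p}\\
&\le\Big(\sum_{i>k}|c_i|^p\,\|(\phi_j(x_i))_{j\in H_k}\|_r^p\Big)^{1/p}\le\eta_k\|c\|_p.
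\end{align*}
The total is at most $(5+12\sigma+6)\|c\|_p\le12\|c\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $(x_i^k)_i$, $k\in\N$, generate $(v_k)_k$, and fix $n$. Pass to a common subsequence of the first $n$ rows, and perturb their terms by vectors tending to zero in norm. In this way we may assume that $X_i=\{x_i^1,\dots,x_i^n\}$ is a block array of unit vectors. Pass to further subsequences as in Proposition \ref{lower} and Lemma \ref{sepexist}.

If $n\le i_1<\dots<i_n$, then $(x^k_{i_k})_{k\le n}$ is an $\Sc_1$-admissible part of a selection. By \eqref{L} with $j=1$ and Proposition \ref{upper},
\[
2^{-13}\|c\|_p\le\Big\|\sum_{k=1}^nc_kx_{i_k}^k\Big\|\le12\|c\|_p,\qquad c\in\R^n.
\]
Let $i_1\to\infty$.
\end{proof}

\section{Exact vectors}\label{sec:exact}

We follow the scheme of rapidly increasing sequences, which originates in \cite{S,GM}. The first lemma is proved by the usual iteration argument; compare \cite[Propositions 8.3 and 8.4]{AGMM}.

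\begin{lem}\label{flat}
For every block subspace $Y$ and every $s\in\N$, there is a unit vector $y\in Y\cap c_{00}$ with $s<\supp y$ and $\|y\|_{(h)}\le26/m_h$ for all $h\le s$.
\end{lem}

\begin{proof}
Put $n=n_s+1$ and $\e=1/(2m_s)$. Let $v$ be an $(n,\e)$-combination of a separated sequence in $Y$ supported after $s$. By Lemma \ref{split} and Proposition \ref{upper},
\[
\|v\|_{(h)}\le12/m_h+2\e\le13/m_h,\qquad h\le s.
\]
If some such $v$ has norm at least $1/2$, take $y=v/\|v\|$.

Suppose that there is none. Since $n_j\ge m_j$ for $j\ge2$, we can choose $j$ and $d$ with $dn\le n_j$ and $2^d>2m_j$. Take a normalized block sequence $(x_i^0)_i$ in $Y$, supported after $\max\{s,j\}$, which satisfies \eqref{L}. Given a block sequence $(x_i^q)_i$ in the unit ball, pass to a separated subsequence, form successive $(n,\e)$-combinations of it, and multiply them by $2$. By our supposition, the resulting block sequence $(x_i^{q+1})_i$ is again in the unit ball.

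By \eqref{conv}, $x_1^d=2^d\sum_{i\in F}c_ix_i^0$, where $\|c\|_p=1$ and $(x_i^0)_{i\in F}$ is $\Sc_{dn}$-admissible. Then \eqref{L} gives $\|x_1^d\|\ge2^d/(2m_j)>1$, a contradiction.
\end{proof}

\begin{dfn}
A vector $x\in c_{00}$ is \emph{$j$-exact} if $j\le\supp x$, $\|x\|_{(j)}=1$, and
\begin{equation}\label{exact}
N(x)\le128\sum_{d\ge0}\pi_t^d(N)(j)+\frac{18}{m_j}
\end{equation}
for every $N\in W$ and every $t\succeq j$ with $\supp x\subset I_t(j)$.
\end{dfn}

\begin{prop}\label{exactexist}
For all $j,s\in\N$, every block subspace $Y$ contains a $j$-exact vector supported after $s$.
\end{prop}

\begin{proof}
By Lemma \ref{flat}, there is a normalized block sequence $(y_i)_i$ in $Y$, supported after $\max\{j,s\}$, such that
\begin{equation}\label{ris}
\|y_i\|_{(h)}\le26/m_h\qquad\text{for }h\le z_{i-1},
\end{equation}
where $z_0=0$ and $z_i=\max\supp y_i$. Both \eqref{ris} and \eqref{L} are inherited by subsequences. Applying Proposition \ref{lower} and then Lemma \ref{sepexist}, we may thus assume that $(y_i)_i$ also satisfies \eqref{L} and is separated by $(z_i)_i$.

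Let $y=\sum_{i\in F}c_iy_i$ be an $(n_j,1/(6m_j^4))$-combination. Then $\|y\|_{(j)}\ge1/(2m_j)$. We show that $x=y/\|y\|_{(j)}$ is $j$-exact.

Fix $t\succeq j$ with $\supp y\subset I_t(j)$, and write $\alpha(N)=\sum_{d\ge0}\pi_t^d(N)(j)$. For $N$ as in \eqref{formula}, equation \eqref{profile} implies
\begin{equation}\label{alpha}
\pi_t^0(N)(j)+\sum_{h\in J}\frac{b_h}{m_h}\max_{P\in\Pc_h}\alpha(P)\le\alpha(N).
\end{equation}
For $D\subset F$ and $k\ge0$, put $y_D=\sum_{i\in D}c_iy_i$, $\rho(D)=\|c|_D\|_p$, and
\[
\tau_k(D)=\max\big\{\rho(G):G\subset D,\ \{z_i:i\in G\}\in\Sc_{kn_{j-1}}\big\}.
\]
Thus $\tau_0(D)=\|c|_D\|_\infty$, and $\tau_k(D)$ increases with $k$ and with $D$.

\smallskip
\noindent\emph{Claim.} For all $k\ge0$, $N\in W$ and $D\subset F$,
\begin{equation}\label{claim}
N(y_D)\le\Big(\frac{64}{m_j}\alpha(N)+\frac7{m_j^2}+\frac{12}{2^k}\Big)\rho(D)+6m_j^2\,\tau_k(D).
\end{equation}

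We use induction on $k$. The case $k=0$ follows from Proposition \ref{upper}. Assume the claim for $k$. For an atom we have $N(y_D)\le\tau_0(D)$, so let $N=\sum_{h\in J}b_hM_h$. Put $D(h)=\{i\in D:h\le z_{i-1}\}$. Since
\[
\|c|_D\|_r\le\big(\rho(D)\tau_0(D)\big)^{1/2}\le m_j^{-2}\rho(D)+m_j^2\tau_0(D),
\]
Lemma \ref{diagonal} gives
\begin{equation}\label{e0}
N(y_D)\le\frac5{m_j^2}\rho(D)+5m_j^2\tau_0(D)+\sum_{h\in J}b_hM_h(y_{D(h)}).
\end{equation}
For each $h\in J$, apply Lemma \ref{split} to $M_h$ and $D(h)$, obtaining sets $D(h)_P$ and $D(h)^*$. By \eqref{ris} and Proposition \ref{upper},
\begin{equation}\label{e1}
M_h(y_{D(h)})\le\frac1{m_h}\Big[\Big(\sum_{P\in\Pc_h}P(y_{D(h)_P})^p\Big)^{1/p}+52\rho(D(h)^*)\Big]\le\frac{64}{m_h}\rho(D).
\end{equation}

The terms of \eqref{e0} with $h>j$ therefore contribute at most $128m_j^{-3}\rho(D)\le m_j^{-2}\rho(D)$. The term $h=j$ vanishes unless $\supp M_j$ meets $I_t(j)$. It thus contributes at most $64m_j^{-1}\pi_t^0(N)(j)\rho(D)$.

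If $h<j$, then $n_h\le n_{j-1}$. The last part of Lemma \ref{split} and \eqref{conv} give
\[
\rho(D(h)^*)\le\tau_{k+1}(D),\qquad\sum_{P\in\Pc_h}\tau_k(D(h)_P)^p\le\tau_{k+1}(D)^p.
\]
Also $\sum_P\rho(D(h)_P)^p\le\rho(D)^p$. By the inductive hypothesis and Minkowski's inequality, the square bracket in \eqref{e1} is at most
\[
\Big(\frac{64}{m_j}\max_{P\in\Pc_h}\alpha(P)+\frac7{m_j^2}+\frac{12}{2^k}\Big)\rho(D)+(6m_j^2+52)\tau_{k+1}(D).
\]
Substituting these estimates in \eqref{e0} and using \eqref{alpha}, we obtain
\[
N(y_D)\le\Big(\frac{64}{m_j}\alpha(N)+\frac{6+7\sigma}{m_j^2}+\frac{12\sigma}{2^k}\Big)\rho(D)+\big(5m_j^2+\sigma(6m_j^2+52)\big)\tau_{k+1}(D).
\]
As $\sigma\le2^{-11}$, this proves the claim for $k+1$.

\smallskip
Now take $D=F$ and $k=m_j$ in \eqref{claim}. Then $kn_{j-1}=n_j-1$, so $\tau_k(F)\le1/(6m_j^4)$. Moreover, $12\cdot2^{-m_j}\le m_j^{-2}$. Hence
\[
N(y)\le\frac{64}{m_j}\alpha(N)+\frac9{m_j^2}.
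\]
Dividing by $\|y\|_{(j)}\ge1/(2m_j)$ gives \eqref{exact}.
\end{proof}

\section{Every subspace of $\X$ contains all unconditional trees}\label{sec:trees}

\begin{dfn}
Let $[t]=\{j_1\prec\dots\prec j_n\}$. A sequence $(x_k)_{k=1}^n$ is \emph{$t$-dependent} if each $x_k$ is $j_k$-exact and supported in $I_t(j_k)$.
\end{dfn}

\begin{prop}\label{dependent}
If $(x_k)_{k=1}^n$ is $t$-dependent, then
\[
|c|_t\le\Big\|\sum_{k=1}^nc_kx_k\Big\|\le\Big(1+\frac{1572}{m_{j_1}}\Big)|c|_t,\qquad c\in\R^n.
\]
\end{prop}

\begin{proof}
Let $c\ne0$ and $0<\delta<1$. Choose $b\ge0$ on $[t]$ with $|b|_t^*\le1$ and $\sum_kb_{j_k}|c_k|=|c|_t$. Choose $j_k$-components $M_{j_k}$, supported in $\supp x_k$, with $M_{j_k}(x_k)>1-\delta$. After the zero coefficients are dropped, $\sum_kb_{j_k}M_{j_k}$ is a chain formula, since the windows ensure (W2). Its value at $\sum_kc_kx_k$ is at least $(1-\delta)|c|_t$. This proves the lower estimate.

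For the upper estimate, let $N\in W$ be as in \eqref{formula}. If $N$ is an atom, take $J=\emptyset$ and $b=0$ in what follows. Let $N_k$ be obtained from $N$ by erasing the term $b_{j_k}M_{j_k}$, if it is present. Then $\pi_t^0(N_k)(j_k)=0$, and the profiles of $N_k$ are dominated by those of $N$. Since $\|x_k\|_{(j_k)}=1$, inequality \eqref{exact} applied to $N_k$ gives
\[
N(x_k)\le b_{j_k}+N_k(x_k)\le b_{j_k}+128\sum_{d\ge1}\pi_t^d(N)(j_k)+\frac{18}{m_{j_k}}.
\]
Multiply by $|c_k|$ and sum over $k$. By duality, Lemma \ref{basic}(ii) and \eqref{sigma},
\begin{equation}\label{final}
N\Big(\sum_kc_kx_k\Big)\le\Big(|b|_t^*+768\sum_{j\in J}\frac1{m_j}+\frac{36}{m_{j_1}}\Big)|c|_t.
\end{equation}

If $|b|_t^*\le1/2$, the factor in \eqref{final} is at most $1/2+3/8+36\cdot2^{-12}<1$. Otherwise, \eqref{top} and (W3) show that $J$ is a single chain which meets $[t]$. Since $j_1$ is the minimal node below $t$, it follows that $J\subset V_{j_1}$. Hence $\sum_{j\in J}m_j^{-1}\le2/m_{j_1}$, and the factor is at most $1+1572/m_{j_1}$.
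\end{proof}

\begin{lem}\label{rational}
Let $(u_k)_k$ be a normalized $1$-unconditional basic sequence and let $0<\delta<1$. There is a norm $|\cdot|$ on $c_{00}$, whose restriction to each $\R^n$ is rational, such that
\[
(1-\delta)\Big\|\sum_kc_ku_k\Big\|\le|c|\le\Big\|\sum_kc_ku_k\Big\|.
\]
\end{lem}

\begin{proof}
Let $K$ be the set of all $g\in[0,1]^\N$ such that $\sum_kg_k|c_k|\le\|\sum_kc_ku_k\|$ for every $c\in c_{00}$. It contains the unit vectors. By unconditionality and the Hahn--Banach theorem, $\|\sum_kc_ku_k\|=\sup_{g\in K}\sum_kg_k|c_k|$.

Fix an integer $q\ge1/\delta$, and let $\tilde g_k$ be $g_k$ rounded down to an integer multiple of $2^{-k}/q$. Put $|c|=\sup_{g\in K}\sum_k\tilde g_k|c_k|$. The rounding fixes the unit vectors and loses at most $\|c\|_\infty/q$. For each $n$, it leaves only finitely many vectors $(\tilde g_1,\dots,\tilde g_n)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
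\emph{Trees in block subspaces.} Let $Y$ be a block subspace and $0<\delta<1$, and take $|\cdot|$ from Lemma \ref{rational}. By recursion on $\#A$, we choose for each non-empty $A\in\Sc_\xi$ a node
\[
t_A=\big(A,\ \iota_A,\ |\cdot|\text{ restricted to }\R^{\#A}\big)
\]
and a vector $x_A\in Y$.

If $\#A=1$, choose $\iota_A$ so that $1572/m_{t_A}<\delta$. Otherwise put $A^-=A\setminus\{\max A\}$, and extend $\iota_{A^-}$ by one coordinate so that $t_A>\max\supp x_{A^-}$. Both choices are possible, because the infinitely many values of the last coordinate give distinct nodes. Then use Proposition \ref{exactexist} to choose a $t_A$-exact vector $x_A\in Y$ supported after $\max A$.

By construction, $[t_A]=\{t_{A|k}:k\le\#A\}$ and the sequence $(x_{A|k})_{k\le\#A}$ is $t_A$-dependent. Proposition \ref{dependent} gives
\[
|c|\le\Big\|\sum_{k\le\#A}c_kx_{A|k}\Big\|\le(1+\delta)|c|.
\]
In particular, $1\le\|x_A\|\le1+\delta$. By unconditionality, the vectors $y_A=x_A/\|x_A\|$ form a block $(u_k)$-tree of order $\omega^\xi$ with constant $(1+\delta)/(1-\delta)$.

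\emph{Reflexivity.} By James' theorem \cite[Section 1.c]{LT}, a non-reflexive space with an unconditional basis has a block sequence equivalent to the unit vector basis of $c_0$ or of $\ell_1$. All normalized block sequences in its span are then uniformly equivalent to that same basis. This is impossible in $\X$, because the first step gives uniform block copies of the bases of $\ell_2^n$, $n\in\N$, in every block subspace. Hence $\X$ is reflexive. Its basis is thus shrinking, and since $\max A<\supp y_A$, the trees constructed above are weakly null.

\emph{Arbitrary subspaces.} Let $Y$ be a closed infinite dimensional subspace. A gliding hump argument gives a normalized block sequence $(g_i)_i$ and vectors $g_i'\in Y$ with $\sum_i\|g_i-g_i'\|<\delta$. The map $g_i\mapsto g_i'$ extends to an operator $T$ from the closed span $Z$ of $(g_i)_i$ into $Y$, with $\|Tz-z\|\le\delta\|z\|$ for $z\in Z$. Construct $(y_A)_A$ in $Z$ as above. Then $(Ty_A/\|Ty_A\|)_A$ is a weakly null $(u_k)$-tree in $Y$ with constant $(1+\delta)^2/(1-\delta)^2$. For small $\delta$ this is at most $1+\e$.
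\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By naming intersections of $Y$ with tail subspaces, the first player can force the outcome of the game to be arbitrarily close to a block sequence. Hence every member of $\{Y\}_n$ is $1$-unconditional.

Conversely, extend a normalized $1$-unconditional basis $(u_k)_{k\le n}$ to an infinite one, and take a tree $(y_A)_A$ in $Y$ as in Theorem \ref{main}(ii). Its index set contains every $n$-element set $A$ with $n\le A$. The distance from the terms of a normalized weakly null sequence to the unit sphere of a closed finite codimensional subspace tends to zero. The second player can therefore stay arbitrarily close to a branch of length $n$. Since $\e$ is arbitrary, $(u_k)_{k\le n}\in\{Y\}_n$.
\end{proof}

The constants in Theorem \ref{main}(i) are independent of $p$ and $\xi$, but our argument does not bring them close to one. Pruning also makes essential use of unconditionality. This leaves two questions.

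\begin{quest}
Given $\e>0$, can a space satisfy Theorem \ref{main}(ii) while all its asymptotic models are $(1+\e)$-equivalent to the unit vector basis of $\ell_p$?
\end{quest}

\begin{quest}
Is there a reflexive space with a unique $\ell_p$ asymptotic model such that the asymptotic structure of every infinite dimensional subspace contains all finite normalized bimonotone bases?
\end{quest}

\begin{thebibliography}{99}

\bibitem{AA} D. Alspach and S. A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. 321 (1992), 1--44.

\bibitem{AAT} S. A. Argyros, A. Arvanitakis and A. Tolias, \emph{Saturated extensions, the attractors method and hereditarily James tree spaces}, London Math. Soc. Lecture Note Ser. 337, Cambridge Univ. Press, 2006, 1--90.

\bibitem{AD} S. A. Argyros and I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. 349 (1997), 973--995.

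\bibitem{AGMM} S. A. Argyros, A. Georgiou, A. Manoussakis and P. Motakis, \emph{The complete separation of the two finer asymptotic $\ell_p$ structures for $1\le p<\infty$}, arXiv:2106.12323.

\bibitem{AGM} S. A. Argyros, A. Georgiou and P. Motakis, \emph{Non-asymptotic $\ell_1$ spaces with unique $\ell_1$ asymptotic model}, Bull. Hellenic Math. Soc. 64 (2020), 32--55.

\bibitem{AMP} S. A. Argyros, A. Manoussakis and A. Pelczar-Barwacz, \emph{On the hereditary proximity to $\ell_1$}, J. Funct. Anal. 261 (2011), no. 5.

\bibitem{AMT} S. A. Argyros, S. Mercourakis and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. 107 (1998), 157--193.

\bibitem{AM} S. A. Argyros and P. Motakis, \emph{On the complete separation of asymptotic structures in Banach spaces}, Adv. Math. 362 (2020), 106962.

\bibitem{AT} S. A. Argyros and A. Tolias, \emph{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. 170 (2004), no. 806.

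\bibitem{BLMS} F. Baudier, G. Lancien, P. Motakis and Th. Schlumprecht, \emph{A new coarsely rigid class of Banach spaces}, arXiv:1806.00702v1.

\bibitem{B} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980), 241--246.

\bibitem{DM} I. Deliyanni and A. Manoussakis, \emph{Asymptotic $\ell_p$ hereditarily indecomposable Banach spaces}, Illinois J. Math. 51 (2007), 767--803.

\bibitem{FOSZ} D. Freeman, E. Odell, B. Sari and B. Zheng, \emph{On spreading sequences and asymptotic structures}, Trans. Amer. Math. Soc. 370 (2018), 6933--6953.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{HO} L. Halbeisen and E. Odell, \emph{On asymptotic models in Banach spaces}, Israel J. Math. 139 (2004), 253--291.

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

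\bibitem{MMT} B. Maurey, V. D. Milman and N. Tomczak-Jaegermann, \emph{Asymptotic infinite-dimensional theory of Banach spaces}, Oper. Theory Adv. Appl. 77 (1995), 149--175.

\bibitem{MR} B. Maurey and H. P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. 61 (1977), 77--98.

\bibitem{OS} E. Odell and Th. Schlumprecht, \emph{On the richness of the set of $p$'s in Krivine's theorem}, Oper. Theory Adv. Appl. 77 (1995), 177--198.

\bibitem{S} Th. Schlumprecht, \emph{An arbitrarily distortable Banach space}, Israel J. Math. 76 (1991), 81--95.

\end{thebibliography}

\end{document}
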